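\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\bO}{\overline{\mathcal{O}}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
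\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}

\title[Finite dimensional attractors for degenerate SPDE]{Additive noise makes the attractors of degenerate $p$-Laplace systems finite dimensional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{stochastic $p$-Laplace equation, random attractors, fractal dimension, regularization by noise, synchronization by noise, ergodicity.}
\subjclass[2020]{37L55, 60H15; 37L30, 35K92, 60H50}

\begin{document}

\begin{abstract}
The global attractor of a degenerate $p$-Laplace equation with a reaction term can be infinite dimensional. We prove that additive noise of any intensity makes its fractal dimension finite. This holds in every space dimension and for systems with arbitrary Lipschitz coupling, provided the spatial modes of the noise are $C^2$ and have no common critical point. Two Brownian motions suffice. The proof rests on a pathwise estimate showing that the irregularity of the noise in time restores parabolic smoothing for differences of solutions. We also obtain unique ergodicity under any such noise with injective covariance. In that case the global attractor is a single, exponentially attracting random point if the equation is scalar or the noise is strong.
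\end{abstract}

\maketitle

\section{Introduction}

This paper is about the size of the random attractor for systems of the form
\begin{equation}\label{eqn:SPDE}
  dX^i_t=\big(\Delta_pX^i_t+G^i(\xi,X_t)\big)dt+\sigma\,dW^i_t,\qquad i=1,\dots,n,
\end{equation}
on a bounded, smooth domain $\mcO\subseteq\R^d$ with Dirichlet boundary conditions. Here $p>2$, $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$ and $G$ is Lipschitz continuous.

The diffusion in \eqref{eqn:SPDE} switches off where the gradient vanishes. For $\sigma=0$, $n=1$ and $G(u)=\eta u$ with $\eta>0$, the linearization of the flow at zero is multiplication by $e^{\eta t}$. Every direction is unstable, and the attractor is compact but has infinite fractal dimension (cf.\ \cite{EO07,G13}, and \cite{EZ08} for porous media equations).

Gess \cite{G13} constructed the global random attractor $\mcA$ for a class of equations containing \eqref{eqn:SPDE}, and found that noise can remove this instability. For the scalar example just mentioned, with $d\le2$ and a lower bound on the covariance of $W$, he showed that the minimal weak interval attractor is a single point. That set is only required to attract order intervals in probability, and it could be much smaller than $\mcA$. The proof combines the comparison principle, in the spirit of \cite{CS04}, with the mixing results of \cite{L09}. The method was extended to weak synchronization for porous media equations in \cite{FGS17}.

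Stronger conclusions are available for semilinear equations. We refer to \cite{CCLR07,BS20,GT20} for synchronization in the scalar case and to \cite{GT24} for gradient systems with small noise. The dimension estimates of \cite{D97,LR06} need no comparison principle, but they require the flow to contract all but finitely many directions. In applications this comes from uniform parabolicity, and for \eqref{eqn:SPDE} with $\sigma=0$ it is false. To our knowledge it has remained open whether noise makes $\mcA$ itself finite dimensional, even for the scalar example.

We show that it does, and that the effect does not depend on an order structure. Let $W$ be $C^2$ in space and vanish on $\partial\mcO$. Suppose that there is no point $\xi\in\bO$ and no $i$ for which $\nabla W^i_1(\xi)=0$ almost surely. Then, for all $d$, $n$, $p>2$ and $G$:
\begin{enumerate}
\item For every $\sigma>0$ the fractal dimension of $\mcA$ is finite (Theorem \ref{thm:dim}).
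\item If the covariance of $W$ is injective, there is exactly one invariant measure. The eigenvalues of the covariance may decay arbitrarily fast (Theorem \ref{thm:erg}).
\item If the covariance is injective, or if a suitable positive mode is forced, then $\mcA$ is a single point which attracts the whole state space exponentially fast, provided $n=1$ or $\sigma$ is large (Theorems \ref{thm:scalar} and \ref{thm:strong}).
\end{enumerate}
In (1) one cannot expect a single point in general. We give a system whose attractor has infinite dimension for $\sigma=0$, finite positive dimension for small $\sigma>0$, and dimension zero for large $\sigma$.

The main step is a smoothing estimate for differences of solutions (Theorem \ref{thm:smoothing}). Trajectories on the attractor may depend on the future of the noise, so the estimate has to hold pathwise and for all solutions at once. Let $u$ be a solution and let $v$ solve the equation linearized at $u$. Where $\nabla u$ is not small, $v$ is smoothed. We therefore have to show that $v^2$ does not concentrate on $\{\nabla u\approx0\}$. To this end we consider the measures
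\[
  m_t(d\xi,dq)=v_t(\xi)^2\,\delta_{\nabla u_t(\xi)-\sigma\nabla W_t(\xi)}(dq)\,d\xi .
\]
A weighted bound on $\nabla^2u$ shows that $t\mapsto m_t$ has bounded variation when tested against functions with two bounded derivatives. Hence, at almost every time, mass can move only a distance of order $\sqrt r$ in a time step $r$. The degenerate set is the graph $\{q=-\sigma\nabla W_t(\xi)\}$. Along a sequence of time steps this graph moves much further than $\sqrt r$, and the mass cannot follow it.

The use of $m_t$ is inspired by kinetic formulations and stochastic averaging lemmas \cite{LPT94,GS17}, and our condition on the path is related to the notions of roughness in \cite{HP13,FS13}. The steps around the smoothing estimate adapt known tools: the two-point maximum principle \cite{IL90}, the method of short trajectories \cite{MP02}, asymptotic coupling \cite{HMS11}, and the splitting argument for monotone Markov chains \cite{DF66} (cf.\ \cite{BS20,GT20} for SPDE). The smoothing estimate is proved by compactness, so we obtain no explicit bound on the dimension. It also needs more spatial regularity of the noise than \cite{G13}, and we do not treat porous media equations.

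Section \ref{sec:rds} fixes the terminology. The assumptions and results are stated in Section \ref{sec:main}, and examples follow in Section \ref{sec:ex}. Section \ref{sec:proofs} contains the proofs, and the appendix collects classical facts on the deterministic equation.

\section{RDS and Random Attractors}\label{sec:rds}

We refer to \cite{A98,CF94} for background. Let $H$ be a separable Hilbert space and let $(\Omega,\mathcal F,\PP,\{\theta_t\}_{t\in\R})$ be the canonical space of a two-sided Wiener process, with the Wiener shifts. A continuous \emph{random dynamical system} (RDS) is a measurable family of continuous maps $\vp(t,\om):H\to H$, $t\ge0$, with $\vp(0,\om)=\mathrm{id}$ and $\vp(t+s,\om)=\vp(t,\theta_s\om)\circ\vp(s,\om)$. We often omit $\om$.

\begin{definition}
A nonempty random compact set $\mcA$ is the \emph{global random attractor} of $\vp$ if, almost surely, $\vp(t,\theta_{s}\om)\mcA(\theta_s\om)=\mcA(\theta_{t+s}\om)$ for all $t\ge0$, $s\in\R$, and
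\[
  \lim_{t\to\infty}\sup_{x\in B}\dist\big(\vp(t,\theta_{-t}\om)x,\mcA(\om)\big)=0\quad\text{for all bounded }B\subseteq H .
\]
\end{definition}

The \emph{fractal dimension} of a compact set $B$ is
\[
  d_f(B)=\limsup_{\ve\to0}\frac{\ln N_\ve(B)}{\ln(1/\ve)},
\]
where $N_\ve(B)$ is the least number of $\ve$-balls covering $B$.

\begin{definition}
The RDS $\vp$ \emph{collapses exponentially} if there are $C,\gamma>0$ such that $\E\diam\vp(t)H\le Ce^{-\gamma t}$ for all $t\ge1$.
\end{definition}

Since $\mcA(\om)\subseteq\vp(t,\theta_{-t}\om)H$, exponential collapse implies that $\mcA$ is a single random point.

\section{Setup and Main Results}\label{sec:main}

Let $d,n\ge1$ and $p>2$. Let $\mcO\subseteq\R^d$ be open, bounded and connected with $C^\infty$ boundary, and put $\varrho(\xi)=\dist(\xi,\partial\mcO)$. We work with the triple
\[
  V=W^{1,p}_0(\mcO;\R^n)\subseteq H=L^2(\mcO;\R^n)\subseteq V^*,
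\]
and $\|\cdot\|$ always denotes the $L^2(\mcO)$-norm. We assume that $G:\bO\times\R^n\to\R^n$ satisfies, for some $L\ge0$,
\[
  |G(\xi,0)|\le L,\qquad |G(\xi,u)-G(\xi',u')|\le L\big(|\xi-\xi'|+|u-u'|\big).
\]

Let $W$ be an $H$-valued Wiener process with covariance $Q$ and Cameron--Martin space $\mcH=Q^{1/2}H$. The drift in \eqref{eqn:SPDE} is a Lipschitz perturbation of a strongly monotone operator, and $V\subseteq H$ is compact. By the general results of \cite{G13}, the variational solutions of \eqref{eqn:SPDE} therefore form a continuous RDS $\vp$ on $H$ with a global random attractor $\mcA$. Invariant measures are understood as invariant probability measures of the associated Markov semigroup.

The difference $v$ of two solutions satisfies $\frac d{dt}\|v\|^2\le-c\|v\|^p+2L\|v\|^2$. Hence there is a deterministic $R_0$ such that
\begin{equation}\label{eqn:basic}
  \Lip\vp(t)\le e^{Lt}\quad(t\ge0),\qquad \diam\vp(t)H\le R_0\quad(t\ge1),
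\end{equation}
where $\Lip$ is the Lipschitz constant on $H$.

Let $E=\{h\in C^2(\bO):h=0\text{ on }\partial\mcO\}$. We use the following assumptions.
\begin{enumerate}
\item[$(N1)$] (Regularity) $W$ is a Wiener process in $E^n$.
\item[$(N2)$] (No common critical point) $\E|\nabla W^i_1(\xi)|^2>0$ for all $\xi\in\bO$ and all $i$.
\item[$(N3)$] (Positive direction) The closure of $\mcH$ in $H$ contains a function $h_+$ with $h_+^i\ge\varrho$ for all $i$.
\end{enumerate}
Condition $(N3)$ holds whenever $Q$ is injective. The components of $W$ need not be independent.

\subsection{Smoothing of differences}

Let $\mcW_T$ be the space of $w\in C([0,T];E)$ with $w_0=0$, with norm $\|w\|_T=\sup_{t\le T}\|w_t\|_{C^2}$. For $w\in\mcW_T$ consider the scalar, deterministic problem
\begin{equation}\label{eqn:scalar}
  u=z+w,\qquad \partial_tz=\Delta_pu+f,\qquad z|_{\partial\mcO}=0,\qquad z_0=u_0 .
\end{equation}
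We say that the data $(u_0,f)$ have \emph{size $R$} if $u_0$ vanishes on $\partial\mcO$ and both $\|u_0\|_{W^{1,\infty}}$ and $\|f\|_{L^\infty(0,T;W^{1,\infty})}$ are at most $R$.

\begin{definition}\label{def:irr}
A path $w\in\mcW_T$ is \emph{irregular} if $\bO$ is covered by finitely many relatively open sets $U$ such that, for almost every $t$,
\begin{equation}\label{eqn:irr}
  \limsup_{r\downarrow0}\frac1{\sqrt r}\inf\Big\{|\nabla w_s(\xi)-\nabla w_t(\xi)|:\ \xi\in U,\ t+\tfrac r2\le s\le t+r\Big\}=\infty .
\end{equation}
\end{definition}

\begin{theorem}[Smoothing estimate]\label{thm:smoothing}
Let $w\in\mcW_T$ be irregular and $R,\ve>0$. Then there are $\delta,C>0$ with the following property. Let $u,\tilde u$ solve \eqref{eqn:scalar} with a common path $w'\in\mcW_T$, $\|w'-w\|_T<\delta$, and with data $(u_0,f)$, $(\tilde u_0,\tilde f)$ of size $R$. Then $\tilde u-u=v^\sharp+v^\flat$, where
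\[
  \|v^\sharp\|_{L^2(0,T;H^1_0)}\le C\mcN,\qquad \|v^\flat\|_{L^2(0,T;L^2)}\le\ve\mcN,
\]
and $\mcN^2=\|\tilde u_0-u_0\|^2+\int_0^T\|\tilde f_t-f_t\|^2dt$.
\end{theorem}

We apply this to systems one component at a time, treating the reaction term as a forcing. Summing the squares gives the same estimates for the vector of differences.

\begin{theorem}\label{thm:compact}
Assume $(N1)$, $(N2)$ and $\sigma,T>0$. Then, almost surely, each $W^i|_{[0,T]}$ is irregular, and the set of difference quotients
\[
  \mcD_T(\om)=\Big\{\frac{\vp(\cdot,\om)x-\vp(\cdot,\om)y}{\|x-y\|}:\ x,y\in H,\ x\ne y\Big\}
\]
is precompact in $L^2(0,T;H)$.
\end{theorem}

The noise is essential here. For $\sigma=0$ and $G(u)=\eta u$, taking $y=0$ and $x=\ve h$ with $\ve\to0$ shows that the closure of $\mcD_T$ contains $t\mapsto e^{\eta t}h$ for every unit vector $h$.

\subsection{Finite dimensionality and ergodicity}

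\begin{theorem}[Finite dimension]\label{thm:dim}
Assume $(N1)$, $(N2)$ and $\sigma>0$. Then there is a deterministic $d_*<\infty$ such that $d_f(\mcA(\om))\le d_*$ almost surely.
\end{theorem}

\begin{theorem}[Unique ergodicity]\label{thm:erg}
Assume $(N1)$, $(N2)$ and $\sigma>0$, and let $Q$ be injective. Then \eqref{eqn:SPDE} has exactly one invariant measure.
\end{theorem}

\subsection{Collapse of the global attractor}

\begin{theorem}[Scalar equations]\label{thm:scalar}
Let $n=1$ and $\sigma>0$.
\begin{enumerate}
\item[(i)] For any $H$-valued Wiener process $W$, the attractor $\mcA$ is a single random point if and only if the invariant measure is unique.
\item[(ii)] Under $(N1)$ and $(N3)$, the RDS $\vp$ collapses exponentially.
\end{enumerate}
\end{theorem}

Part (i) applies to the rough noise considered in \cite{G13}, for which uniqueness follows from \cite{L09}. The point found in \cite{G13} is therefore the whole global attractor.

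\begin{theorem}[Strong noise]\label{thm:strong}
Assume $(N1)$--$(N3)$. There are $c_*,C,\gamma>0$, independent of $G$ and $\sigma$, such that for $\sigma\ge1$ with $\sigma^{2-4/p}\ge c_*L$,
\[
  \E\Lip\vp(t)\le C\exp\big(-\gamma\sigma^{2-4/p}t\big),\qquad t\ge0 .
\]
In particular, $\vp$ collapses exponentially.
\end{theorem}

\section{Examples}\label{sec:ex}

\subsection{Admissible noise}

Let $e_1>0,e_2,\dots$ be the Dirichlet eigenfunctions of the Laplacian on $\mcO$. By Hopf's lemma, $\nabla e_1\ne0$ on $\partial\mcO$ and $e_1\ge c\varrho$. Below, $\beta_k$ and $\beta^i_k$ are independent real Brownian motions.

\begin{example}
Let $W^i=\sum_ka_ke_k\beta^i_k$ with $\sum_k|a_k|\|e_k\|_{C^2}<\infty$. Every function in $C_c^\infty(\mcO)$ is the $C^2$-limit of its eigenfunction expansion, so no point of $\bO$ is critical for all $e_k$. By compactness the same is true for $e_1,\dots,e_{k_0}$, for some $k_0=k_0(\mcO)$. Thus $(N1)$--$(N3)$ hold if $a_1,\dots,a_{k_0}\ne0$. The covariance is injective if all $a_k$ are nonzero.
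\end{example}

\begin{example}\label{ex:two}
Let $h_1\in E$ be a smooth Morse function with $h_1\ge\varrho$. Choose $h_2\in C_c^\infty(\mcO)$ with $\nabla h_2\ne0$ at the finitely many critical points of $h_1$. Then $W^1=\dots=W^n=h_1\beta_1+h_2\beta_2$ satisfies $(N1)$--$(N3)$. The same two Brownian motions therefore give a finite dimensional attractor for all $p$, $n$, $G$ and $\sigma>0$.
\end{example}

\subsection{A system with three regimes}

Let $n=2$, let $W$ be as in Example \ref{ex:two}, and let
\[
  G(u)=\tfrac\eta2\,(u^1-u^2,\ u^2-u^1),\qquad\eta>0 .
\]

\begin{proposition}\label{prop:three}
There are $c,C>0$, independent of $\eta$ and $\sigma$, such that almost surely:
\begin{enumerate}
\item[(i)] $d_f(\mcA)=\infty$ if $\sigma=0$;
\item[(ii)] $1\le d_f(\mcA)<\infty$ if $0<\sigma^{2-4/p}<c\eta$;
\item[(iii)] $\mcA$ is a single point if $\sigma\ge1$ and $\sigma^{2-4/p}\ge C\eta$.
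\end{enumerate}
\end{proposition}

In particular, the exponent in the threshold of Theorem \ref{thm:strong} is optimal.

\begin{proof}
For $\sigma=0$ the subspace $\{u^2=-u^1\}$ is invariant and carries the equation $\partial_tu=\Delta_pu+\eta u$. Its attractor has infinite fractal dimension by \cite{G13}, which gives (i). Part (iii) and the upper bound in (ii) follow from Theorems \ref{thm:strong} and \ref{thm:dim}.

By recurrence of $\theta$, there are a ball $B$ and random times $t_k\to\infty$ with $\mcA(\theta_{-t_k}\om)\subseteq B$. So $\mcA(\om)$ is the Hausdorff limit of the connected sets $\vp(t_k,\theta_{-t_k}\om)B$, and it is connected. It is therefore either a point or of dimension at least one. By invariance and ergodicity, the first case has probability $0$ or $1$. We assume it has probability $1$ and show that $\eta\le C\sigma^{2-4/p}$.

Let $X$ start from the constant $(1,0)$ and put $v=X^1-X^2$. Then
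\[
  \partial_tv=\dv(\bar A\nabla v)+\eta v,\qquad 0\le\bar A\le C\big(|\nabla X^1|+|\nabla X^2|\big)^{p-2},
\]
for a symmetric matrix $\bar A$. Testing with $v_-$ shows $v\ge0$, and strong monotonicity bounds $\|v_t\|$ by a deterministic constant. The solution starting from $0$ has equal components, so our assumption gives $\E\|v_t\|^2\to0$. It\^o's formula for $\|X\|^2$ then yields
\begin{equation}\label{eqn:avg}
  \limsup_{t\to\infty}\frac1t\,\E\int_0^t\sum_i\|\nabla X^i_s\|_{L^p}^p\,ds\le\frac{\sigma^2}2\tr Q .
\end{equation}

Fix $\zeta\in C_c^\infty(\mcO)$ with $\|\zeta\|=1$. Testing with $\zeta^2/(v+\ve)$ and completing the square gives
\[
  \frac d{dt}\int\zeta^2\ln(v+\ve)\ge\eta\int\frac{\zeta^2v}{v+\ve}-\int\bar A\nabla\zeta\cdot\nabla\zeta .
\]
If we drop the first term on the right and let $\ve\to0$, we see that $v_t>0$ a.e.\ on $\{\zeta\ne0\}$. Letting $\ve\to0$ again, now with this term, we obtain
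\[
  \int\zeta^2\ln v_t\ge\eta t-C\int_0^t\sum_i\|\nabla X^i_s\|_{L^p}^{p-2}ds .
\]
The left side is bounded above by a constant. We take expectations, divide by $t$, and apply H\"older's inequality and \eqref{eqn:avg} to find $\eta\le C\sigma^{2-4/p}$.
\end{proof}

\section{Proofs}\label{sec:proofs}

Constants may always depend on $p$, $n$ and $\mcO$. Except at the end of the proof of Theorem \ref{thm:strong}, we absorb $\sigma$ into $W$.

Under $(N1)$ we use three standard facts on Gaussian measures \cite{B98}. First, $\mcH\subseteq E^n$. Second, $\E\|W\|_T<\infty$. Third, for $h\in\mcH$ every open ball in $\mcW_T^n$ around $t\mapsto th$ has positive probability. We call this last fact the support theorem.

We set $\Phi_\nu(q)=(\nu+|q|^2)^{(p-2)/2}q$. A \emph{regular problem} is \eqref{eqn:scalar} with $\Delta_pu$ replaced by $\dv\Phi_\nu(\nabla u)$, $0<\nu\le1$, and with smooth, compatible data. Its solution is smooth up to the boundary, and solutions of \eqref{eqn:scalar} are limits of such solutions (cf.\ Appendix \ref{app}).

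\subsection{A priori bounds}

Let $z$ solve \eqref{eqn:scalar}. Let $\psi$ be $C^1$ in time with values in $C^2(\bO)$, and assume $\psi\ge0$ on $\partial\mcO$. Testing with $(z-\psi)_+$ and using monotonicity gives
\begin{equation}\label{eqn:comp}
  \frac12\frac d{dt}\|(z-\psi)_+\|^2\le\int\big(f+\Delta_p(\psi+w)-\partial_t\psi\big)(z-\psi)_+ .
\end{equation}
The analogue holds for regular problems, and lower bounds follow by changing all signs. Since $\Phi_0$ is $C^1$, the map $\Delta_p:C^2(\bO)\to C(\bO)$ is uniformly continuous on bounded sets.

For $w\in\mcW^n_T$, $u_0\in H$ and $|g|\le1$ consider the system
\begin{equation}\label{eqn:path}
  u=z+w,\qquad\partial_tz^i=\Delta_pu^i+G^i(\cdot,u)+g^i .
\end{equation}
Under $(N1)$, $\vp(\cdot,\om)u_0$ is its solution for $w=W(\om)$ and $g=0$. For $x'\in V$, testing with $z-x'$ gives
\begin{equation}\label{eqn:kick}
  \|u_t-w_t-x'\|^2\le e^{Ct}\Big(\|u_0-x'\|^2+Ct\sup_{s\le t}\big(1+\|x'+w_s\|_V^p\big)\Big).
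\end{equation}
Here and in the next lemma, $C$ depends only on an upper bound for $L$.

If $g=0$ and $M\ge1$, then $M^{-1}u_{M^{2-p}t}$ solves \eqref{eqn:path} with
\begin{equation}\label{eqn:scaling}
  w^M_t=M^{-1}w_{M^{2-p}t},\qquad G^M(\xi,u)=M^{1-p}G(\xi,Mu),
\end{equation}
and $G^M$ satisfies our assumptions with $M^{2-p}L$ in place of $L$.

\begin{lemma}\label{lem:sup}
Every solution of \eqref{eqn:path} satisfies $\|u_t\|_\infty\le C\big(1+\|w\|_T+t^{-1/(p-2)}\big)$.
\end{lemma}
\begin{proof}
Fix $\xi_0\notin\bO$ and choose $b=C_1-C_2|\xi-\xi_0|^2$ such that $b\ge1$ and $\Delta_pb\le-3$ on $\bO$. Let $\psi=a(t)b$, where $a(t)=C_3(1+\|w\|_T+t^{-1/(p-2)})$. For large $C_3$ we have $\Delta_p(b\pm w^i/a)\le-2$ and $a'b\ge-a^{p-1}$. Hence
\[
  \partial_t\psi-\Delta_p(\psi\pm w^i)\ge a^{p-1}.
\]
Put $y^i=(|z^i|-\psi)_+$. For large $C_3$ we also have
\[
  |G(\cdot,u)+g|\le C(a+|y|)\le a^{p-1}+C|y|.
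\]
Applying \eqref{eqn:comp} to $\pm z^i$ and summing gives $\frac d{dt}\|y\|^2\le C\|y\|^2$. As $t\downarrow0$, $z_t$ converges in $H$ and $\psi\to\infty$ uniformly, so $\|y_t\|\to0$. Thus $y=0$.
\end{proof}

\begin{lemma}\label{lem:lip}
Let $R\ge1$ and $T>0$. There is $K=K(R,T)$ such that the following holds for solutions of \eqref{eqn:scalar}, and of regular problems, with $\|w\|_T\le R$ and $|f|\le R$.
\begin{enumerate}
\item[(i)] If $|u_0|\le R$, then $\|\nabla z_T\|_\infty\le K$.
\item[(ii)] If $\|\nabla u_0\|_\infty\le R$ and $u_0|_{\partial\mcO}=0$, then $\|\nabla z_t\|_\infty\le K$ for all $t\le T$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Appendix \ref{app} it suffices to treat regular problems. Let $\kappa(t)=2R(1-t/T)$ in case (i) and $\kappa=0$ in case (ii). With $A=D\Phi_\nu$, the equation reads
\[
  \partial_tz=A(\nabla z+\nabla w):(\nabla^2z+\nabla^2w)+f .
\]
For $|q|=\lambda\ge2R$ and $|q'|,|q''|\le R$ we have, uniformly in $\nu$,
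\begin{equation}\label{eqn:ell}
\begin{gathered}
  2c\lambda^{p-2}\le A(q+q')\le C\lambda^{p-2},\\
  |A(q+q')-A(q+q'')|\le C\lambda^{p-3}|q'-q''| .
\end{gathered}
\end{equation}

\emph{Step 1: the boundary.} Every boundary point is touched by an exterior ball $B(\xi_1,r_0)$ of a fixed radius. Let $b=M(r_0^{-\mu}-|\xi-\xi_1|^{-\mu})$. With $\mathbf e=(\xi-\xi_1)/|\xi-\xi_1|$,
\[
  \nabla^2b=M\mu|\xi-\xi_1|^{-\mu-2}\big(\mathrm{Id}-(\mu+2)\,\mathbf e\otimes\mathbf e\big).
\]
Choose first $\mu$ and then $M$ large. By \eqref{eqn:ell} we can arrange that, on $\bO$, $|\nabla b|\ge2R$, $b\ge R\varrho$ and
\[
  A(\nabla b+\nabla w):(\nabla^2b+\nabla^2w)+f\le-2R/T .
\]
Comparison gives $z\le b+\kappa$. Using the nearest boundary point and both signs, we get
\[
  |z_t|\le K_1\varrho+\kappa(t),\qquad K_1=K_1(R,T).
\]

\emph{Step 2: the interior.} Let $\phi(r)=(K_2\diam\mcO+K_1+2R)r-K_2r^2/2$, with $K_2$ to be chosen, and let
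\[
  \Psi(t,\xi,\xi')=z_t(\xi)-z_t(\xi')-\phi(|\xi-\xi'|)-\kappa(t).
\]
It suffices to show $\Psi\le0$. This holds if $t=0$, if $\xi=\xi'$, or if one of the points is on $\partial\mcO$. Suppose that $\Psi$ has a positive maximum elsewhere.

At this point write $\xi-\xi'=r\mathbf e$ with $|\mathbf e|=1$, and put $\lambda=\phi'(r)\ge2R$. Then $\nabla z(\xi)=\nabla z(\xi')=\lambda\mathbf e$. The Hessians $Z,Z'$ of $z$ at $\xi,\xi'$ satisfy
\[
  Z\mathbf e\cdot\mathbf e-Z'\mathbf e\cdot\mathbf e\le-4K_2,\qquad
  Z\alpha\cdot\alpha-Z'\alpha'\cdot\alpha'\le\frac\lambda r|\alpha-\alpha'|^2\quad(\alpha,\alpha'\in\R^d).
\]
Write the coefficient matrices at the two points as
\[
  A=c\lambda^{p-2}\mathbf e\otimes\mathbf e+S^2,\qquad A'=c\lambda^{p-2}\mathbf e\otimes\mathbf e+S'^2,
\]
with symmetric $S,S'\ge(c\lambda^{p-2})^{1/2}$. By \eqref{eqn:ell}, in the Hilbert--Schmidt norm,
\[
  |S-S'|^2\le C\lambda^{2-p}|A-A'|^2\le C_R\lambda^{p-4}r^2 .
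\]
Taking for $\alpha,\alpha'$ the columns of $S,S'$, we obtain
\[
  A:Z-A':Z'\le-4cK_2\lambda^{p-2}+C_R\lambda^{p-3}.
\]
Hence $\partial_t\Psi\le(C_R-4cK_2)\lambda^{p-2}+2R/T$, with $C_R$ independent of $K_2$. For large $K_2$ this is negative, which is impossible at a maximum with $t>0$.
\end{proof}

\begin{corollary}\label{cor:lip}
Let $L\le R$, $\|w\|_T\le R$ and $0<t_0\le T$. Then every solution of \eqref{eqn:path} satisfies $\|u_t\|_{W^{1,\infty}}\le K(R,t_0)$ for $t_0\le t\le T$.
\end{corollary}
\begin{proof}
Use Lemma \ref{lem:sup}, and apply Lemma \ref{lem:lip}(i) to each component on $[t-t_0/2,t]$.
\end{proof}

We also record the equation for the difference $v=\tilde u-u$ of two solutions of \eqref{eqn:path} with $g=0$:
\begin{equation}\label{eqn:diff}
  \partial_tv^i=\dv(\bar A^i\nabla v^i)+k^i,\qquad
  \bar A^i=\int_0^1D\Phi_0(\nabla u^i+s\nabla v^i)\,ds,\qquad|k|\le L|v| .
\end{equation}
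The matrices $\bar A^i$ are symmetric and $\bar A^i\ge c|\nabla u^i|^{p-2}$. They are bounded whenever Corollary \ref{cor:lip} applies.

\subsection{Smoothing of differences (Theorems \ref{thm:smoothing} and \ref{thm:compact})}

Consider a regular problem with $\|w\|_T\le R$ and data of size $R$. Put
\[
  A=D\Phi_\nu(\nabla u),\qquad a=(\nu+|\nabla u|^2)^{(p-2)/2},
\]
so that $a\le A\le(p-1)a$. By Lemma \ref{lem:lip}(ii), $|\nabla z|\le K$ and $a\le C$. Let $v$ be a smooth solution of the linearized equation
\begin{equation}\label{eqn:lin}
  \partial_tv=\dv(A\nabla v)+k,\qquad v|_{\partial\mcO}=0,\qquad\|v_0\|^2+\int_0^T\|k_t\|^2dt\le1 .
\end{equation}
On the compact set $Y=\bO\times\{|q|\le K\}$ define measures $m_t$ by
\[
  m_t(\chi)=\int_\mcO v_t(\xi)^2\,\chi\big(\xi,\nabla z_t(\xi)\big)\,d\xi .
\]
For test functions we use the norm $\|\chi\|_*=\|\chi\|_{C^1(Y)}+\|\nabla_q\chi\|_{C^1(Y)}$.

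\begin{lemma}\label{lem:bv}
There is $C=C(R,T)$, independent of $\nu$, such that the function
\[
  \Gamma(t)=\int_0^t\!\!\int_\mcO\big(v^2+k^2+a|\nabla v|^2+av^2|\nabla^2u|^2\big)
\]
satisfies $\sup_t\|v_t\|^2+\Gamma(T)\le C$ and
\begin{equation}\label{eqn:bv}
  |m_s(\chi)-m_t(\chi)|\le C\|\chi\|_*\,|\Gamma(s)-\Gamma(t)| .
\end{equation}
\end{lemma}
\begin{proof}
Let $D_0=\|v\|^2+\|k\|^2$, $D_1=\int a|\nabla v|^2$ and $D_2=\int av^2|\nabla^2u|^2$. Differentiating the equation for $z$ gives
\[
  \partial_t\partial_jz=\dv(A\nabla\partial_ju)+\partial_jf .
\]
Write $\chi$ and $\chi_j=\partial_{q_j}\chi$ for these functions evaluated at $(\xi,\nabla z)$, and sum over $j$. Since $v$ vanishes on $\partial\mcO$, integration by parts produces no boundary terms, and
\begin{equation}\label{eqn:dm}
\begin{split}
  \frac d{dt}m_t(\chi)={}&-2\int A\nabla v\cdot\nabla(v\chi)-\int A\nabla\partial_ju\cdot\nabla(v^2\chi_j)\\
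  &+\int\big(2kv\chi+v^2\chi_j\partial_jf\big).
\end{split}
\end{equation}
The gradients of the composite functions $\chi$ and $\chi_j$ are bounded by $C\|\chi\|_*(1+|\nabla^2u|)$. By the Cauchy--Schwarz inequality, the right side is at most $C\|\chi\|_*(D_0+D_1+D_2)$ in absolute value. This proves \eqref{eqn:bv}.

The choice $\chi=1$ bounds $\sup_t\|v_t\|^2$ and $\int_0^T(D_0+D_1)dt$. Now take $\chi=|q|^2/2$. The only term in \eqref{eqn:dm} which is quadratic in second derivatives is
\[
  -\int v^2A\nabla\partial_ju\cdot(\nabla\partial_ju-\nabla\partial_jw)\le-D_2+C\sqrt{D_0D_2}.
\]
The other terms are bounded by $C(D_0+D_1+\sqrt{D_1D_2})$. Thus
\[
  \frac d{dt}m_t(\chi)\le-\tfrac12D_2+C(D_0+D_1).
\]
Since $0\le m_t(\chi)\le C$, this bounds $\int_0^TD_2\,dt$.
\end{proof}

The next lemma is the only place where the irregularity of the path enters the smoothing estimate.

\begin{lemma}\label{lem:occ}
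Let $w\in\mcW_T$ be irregular and $R,\ve>0$. There is $\delta\in(0,1]$ such that, for every regular problem with a path $w'$ satisfying $\|w'-w\|_T\le\delta$ and data of size $R$, and for every $v$ as in \eqref{eqn:lin},
\[
  \int_0^T\!\!\int_\mcO v^2\,\mathbf 1_{\{|\nabla u|\le\delta\}}\le\ve^2 .
\]
\end{lemma}
\begin{proof}
Suppose that this fails along a sequence $\delta_l\to0$, and let $m^l_t$, $\Gamma_l$ be the corresponding objects. Lemma \ref{lem:bv} holds for them with common constants and a common set $Y$.

We apply Helly's selection theorem to $\Gamma_l$ and to $t\mapsto m^l_t(\chi)$, for $\chi$ in a countable set of polynomials that is dense in $C(Y)$. Along a subsequence, for every $t$, we get $\Gamma_l(t)\to\Gamma(t)$ and $m^l_t\to m_t$ weakly. The function $\Gamma$ is nondecreasing, and the limits satisfy \eqref{eqn:bv}.

Let $Z_t=\{(\xi,q)\in Y:q=-\nabla w_t(\xi)\}$. By assumption,
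\[
  \int_0^Tm^l_t\big(\{|q+\nabla w_t(\xi)|\le2\delta_l\}\big)\,dt>\ve^2 .
\]
The portmanteau theorem and Fatou's lemma give $\int_0^Tm_t(Z_t)dt\ge\ve^2$. Take a smooth partition of unity subordinate to the cover in Definition \ref{def:irr}. For one of its elements $\zeta$, supported in $U$, and for some $c_0>0$, the set
\[
  I=\{t:\ m_t(\zeta\mathbf 1_{Z_t})\ge c_0\}
\]
has positive Lebesgue measure.

Fix a density point $t$ of $I$ at which $\Gamma$ has a finite derivative and \eqref{eqn:irr} holds. For small $r$ the interval $[t+r/2,t+r]$ meets $I$. Hence there are $s_j\in I$ with $s_j\downarrow t$ such that the numbers
\[
  \ell_j=\inf_{\xi\in U}|\nabla w_{s_j}(\xi)-\nabla w_t(\xi)|
\]
satisfy $\ell_j^2/(s_j-t)\to\infty$. By continuity of $w$, also $\ell_j\to0$.

Let $\vartheta$ be smooth and supported in the open unit ball, with $0\le\vartheta\le1=\vartheta(0)$. Put
\[
  \chi^{(j)}(\xi,q)=\zeta(\xi)\,\vartheta\Big(\frac{q+\nabla w_{s_j}(\xi)}{\ell_j}\Big).
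\]
Then $m_{s_j}(\chi^{(j)})\ge c_0$ and $\|\chi^{(j)}\|_*\le C\ell_j^{-2}$. By \eqref{eqn:bv},
\[
  m_t(\chi^{(j)})\ge c_0-C\ell_j^{-2}(s_j-t)\longrightarrow c_0 .
\]
On the other hand, $\chi^{(j)}$ vanishes on $Z_t$ by the definition of $\ell_j$. At any point outside $Z_t$ it vanishes for large $j$, because $\ell_j\to0$ and $\nabla w_{s_j}\to\nabla w_t$. Dominated convergence gives $m_t(\chi^{(j)})\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smoothing}]
Take $\delta$ from Lemma \ref{lem:occ}, with $R$ replaced by the constant $C_\mcO R$ of Appendix \ref{app}.

First let $u,\tilde u$ solve regular problems with the same $\nu$, the same path $w'$, and data of size $C_\mcO R$. For $\tau\in[0,1]$ let $u^\tau$ be the solution with data $(1-\tau)(u_0,f)+\tau(\tilde u_0,\tilde f)$. Then $v^\tau=\partial_\tau u^\tau$ solves the equation linearized at $u^\tau$, with initial value $\tilde u_0-u_0$ and forcing $\tilde f-f$. If $\mcN=0$ there is nothing to prove. Otherwise $v^\tau/\mcN$ satisfies \eqref{eqn:lin}.

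Let $\Theta:\R^d\to[0,1]$ be smooth, with $\Theta(q)=0$ for $|q|\le\delta/2$ and $\Theta(q)=1$ for $|q|\ge\delta$. Define
\[
  v^\sharp=\int_0^1\Theta(\nabla u^\tau)v^\tau d\tau,\qquad
  v^\flat=\int_0^1\big(1-\Theta(\nabla u^\tau)\big)v^\tau d\tau .
\]
Their sum is $\tilde u-u$, and Lemma \ref{lem:occ} gives the bound for $v^\flat$. Where $|\nabla u^\tau|\ge\delta/2$ we have $a\ge(\delta/2)^{p-2}$. Therefore
\[
  \big|\nabla\big(\Theta(\nabla u^\tau)v^\tau\big)\big|^2\le C_\delta\,a\big(|\nabla v^\tau|^2+|v^\tau|^2|\nabla^2u^\tau|^2\big),
\]
and Lemma \ref{lem:bv} gives the bound for $v^\sharp$.

In general we approximate $u$ and $\tilde u$ by such pairs, as in Appendix \ref{app}. The values of $\mcN$ converge, and both bounds pass to weak limits of $v^\sharp$ and $v^\flat$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Fix $i$ and $\xi_0\in\bO$. By $(N2)$ there is $h\in\mcH$ with $\nabla h^i(\xi_0)\ne0$. Hence $|\nabla h^i|\ge c>0$ on a neighborhood $U$ of $\xi_0$. Finitely many such sets cover $\bO$.

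For fixed $t$ and $\Lambda$, consider the event that the infimum in \eqref{eqn:irr}, for $w=W^i$, exceeds $\Lambda\sqrt r$. By Brownian scaling its probability does not depend on $r$. It is positive by the support theorem, applied to a large multiple of $h$. By Fatou's lemma and Blumenthal's zero-one law, the event almost surely occurs for infinitely many $r=2^{-l}$. As $\Lambda\in\mathbb N$ is arbitrary, Fubini's theorem shows that $W^i$ is almost surely irregular.

Fix such an $\om$ and $t_0\in(0,T)$. By \eqref{eqn:basic}, each $v\in\mcD_T(\om)$ satisfies $\|v_t\|\le e^{LT}$. Its norm in $L^2(0,t_0;H)$ is thus uniformly small for small $t_0$, and it is enough to prove precompactness in $L^2(t_0,T;H)$.

By Corollary \ref{cor:lip}, the components of all solutions solve \eqref{eqn:scalar} on $[t_0,T]$ with data of a common size. Let $P_N$ be the projection onto the first $N$ Dirichlet eigenfunctions. Theorem \ref{thm:smoothing} implies that
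\[
  \sup_{v\in\mcD_T(\om)}\|(1-P_N)v\|_{L^2(t_0,T;H)}\to0\qquad(N\to\infty).
\]
In \eqref{eqn:diff} we have $|\bar A^i\nabla v^i|^2\le C\bar A^i\nabla v^i\cdot\nabla v^i$ on $[t_0,T]$. The energy inequality therefore bounds $\partial_tv$ in $L^2(t_0,T;H^{-1})$, uniformly over $\mcD_T(\om)$. By the Arzel\`a--Ascoli theorem, $P_N\mcD_T(\om)$ is precompact on $[t_0,T]$ for each $N$. The claim follows.
\end{proof}

\subsection{Finite dimensionality (Theorem \ref{thm:dim})}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Let $\kappa=e^{-2L-2}$. By Theorem \ref{thm:compact}, the set
\[
  \mathcal K(\om)=\{sv:\ 0\le s\le1,\ v\in\mcD_1(\om)\}
\]
is almost surely precompact in $L^2(0,1;H)$. Let $N(\om)<\infty$ be the largest number of its points with mutual distances greater than $\kappa e^{-L}/2$. This number is measurable, since $s,x,y$ may be restricted to countable dense sets. The set $\mathcal K(\om)$ can be split into $N(\om)$ parts of diameter at most $\kappa e^{-L}$.

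Let $B\subseteq H$ have diameter at most $r$, and fix $x_0\in B$. For $x\in B$ we have $\vp(\cdot,\om)x-\vp(\cdot,\om)x_0\in r\mathcal K(\om)$. This splits $B$ into at most $N(\om)$ parts. For $x,y$ in the same part, \eqref{eqn:basic} gives
\[
  \|\vp(1,\om)x-\vp(1,\om)y\|\le e^L\|\vp(\cdot,\om)x-\vp(\cdot,\om)y\|_{L^2(0,1;H)}\le\kappa r .
\]
So $\vp(1,\om)B$ is covered by $N(\om)$ sets of diameter at most $\kappa r$. It is also a single set of diameter at most $e^Lr$.

Choose $N_0$ with $\PP[N\le N_0]>1/2$. By the ergodic theorem, almost surely and for all large $l$, at least half of the indices $j\in\{1,\dots,l\}$ satisfy $N(\theta_{-j}\om)\le N_0$. Start from $\mcA(\theta_{-l}\om)$, which has diameter at most $R_0$. Use the first covering at these indices and the second at all others. By invariance, $\mcA(\om)$ is covered by $N_0^l$ sets of diameter at most
\[
  R_0e^{Ll}\kappa^{l/2}=R_0e^{-l}.
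\]
Hence $d_f(\mcA(\om))\le\ln N_0$.
\end{proof}

\subsection{Unique ergodicity (Theorem \ref{thm:erg})}

\begin{proof}[Proof of Theorem \ref{thm:erg}]
The semigroup is Feller. By Corollary \ref{cor:lip}, applied on $[t-1,t]$, the laws of $\vp(t)0$ for $t\ge1$ are tight. So an invariant measure exists.

\emph{Step 1: every invariant measure $\pi$ charges every ball around $0$.} Let $x\in\operatorname{supp}\pi$ and $r>0$. Choose $h\in\mcH$ with $\|x-h\|<r/2$. Apply \eqref{eqn:kick} with $x'=h$, a small $t$, and $w$ close to $s\mapsto-sh/t$. The support theorem gives $\PP[\|\vp(t)x\|<r]>0$. By continuity this persists for initial values near $x$, and the claim follows from invariance.

\emph{Step 2: a coupling.} Let $\Pi$ be the orthogonal projection onto the first $N$ eigenvectors of $Q$, which belong to $\mcH\subseteq E^n$. Since $Q$ is injective, $\|1-\Pi\|_{H^1_0\to H}\to0$ as $N\to\infty$.

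The parameters $N$ and $\Lambda\ge1$ will be fixed below. Given these, choose $r_0>0$ such that $\|\Lambda\Pi h\|_{W^{1,\infty}}\le1$ whenever $\|h\|\le r_0$. Let $X=\vp(\cdot)x$. Let $\tilde X$ solve \eqref{eqn:path} with $w=W$, initial value $y$, and
\[
  g_t=-\Lambda\mathbf 1_{\{t\le\tau\}}\Pi v_t,\qquad v=\tilde X-X,\qquad\tau=\inf\{t:\|v_t\|\ge r_0e^{-t}\}.
\]
The control is adapted, and $\int_0^\infty\|g_t\|_\mcH^2dt$ is bounded by a constant. By Girsanov's theorem, the law of $\tilde X$ on $[0,\infty)$ is equivalent to that of $\vp(\cdot)y$. Up to time $\tau$,
\begin{equation}\label{eqn:fb}
  \frac d{dt}\|v\|^2+2\Lambda\|\Pi v\|^2\le2L\|v\|^2 .
\end{equation}

\emph{Step 3: contraction.} Fix $R$ with $\PP[\|W\|_2\le R]>3/4$. Suppose that $\tau\ge2$ and $\|W\|_2\le R$. By Corollary \ref{cor:lip}, the components of $X$ and $\tilde X$ solve \eqref{eqn:scalar} on $J=[1,2]$ with data of a size $R'$ that does not depend on $N$ or $\Lambda$. By \eqref{eqn:fb},
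\[
  \|\Pi v\|_{L^2(J;H)}\le C_L\Lambda^{-1/2}\|v_0\|,\qquad\mcN\le C_L\Lambda^{1/2}\|v_0\|,
\]
where $\mcN$ is the quantity in Theorem \ref{thm:smoothing} on $J$.

For given $\ve$, countably many of the balls of paths in that theorem cover all irregular paths. Hence there is an event of probability greater than $3/4$, determined by the increments of $W$ on $J$, on which the theorem holds for all components with one constant $C_\ve$. On this event,
\[
  \|v_2\|\le e^L\|v\|_{L^2(J;H)}\le C_L\Big(\Lambda^{-1/2}+\Lambda^{1/2}\big(\ve+C_\ve\|1-\Pi\|_{H^1_0\to H}\big)\Big)\|v_0\| .
\]
Choose first $\Lambda$, then $\ve$, and then $N$, so that the factor on the right is at most $e^{-4L-6}$.

The same argument applies on each interval $[2j,2j+2]\subseteq[0,\tau]$. The corresponding events are independent and have a common probability greater than $1/2$. On the other intervals $\|v\|$ grows by at most $e^{2L}$. By the law of large numbers there is a finite random variable $\Xi\ge1$, depending only on $W$, with
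\[
  \|v_t\|\le\Xi e^{-t}\|x-y\|\qquad\text{for }t\le\tau .
\]
Choose $r_1>0$ with $\PP[\Xi r_1<r_0]>0$. If $\|x-y\|\le r_1$, then on this event $\tau=\infty$ and $v_t\to0$.

\emph{Step 4: conclusion.} Let $\pi_1,\pi_2$ be ergodic invariant measures and let $F:H\to\R$ be bounded and Lipschitz. By Step 1 and the ergodic theorem, there are $x,y$ of norm less than $r_1/2$ such that the time averages of $F$ along $\vp(\cdot)x$ and $\vp(\cdot)y$ converge almost surely to $\pi_1(F)$ and $\pi_2(F)$. By Step 2, the averages along $\tilde X$ also converge to $\pi_2(F)$. Step 3 now gives $\pi_1(F)=\pi_2(F)$. Uniqueness follows from the ergodic decomposition.
\end{proof}

\subsection{Collapse of the attractor (Theorems \ref{thm:scalar} and \ref{thm:strong})}

With positive probability, the noise gives all solutions the same sign.

\begin{lemma}\label{lem:pos}
Assume $(N1)$ and $(N3)$, and let $L_0,M_0>0$. There are $T>1$, $R>0$ and events $\Omega_\pm$ of positive probability, determined by $W|_{[0,T]}$, on which $\|W\|_T\le R$ and
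\[
  \pm(\vp(T)x)^i\ge M_0\varrho
\]
for all $x\in H$, all $i$ and all $G$ with $L\le L_0$.
\end{lemma}
\begin{proof}
By symmetry it suffices to construct $\Omega_+$.

\emph{Step 1.} We claim that there are $\ve,c_0>0$ such that solutions of \eqref{eqn:path} with $g=0$, $L\le\ve$, $\|w\|_2\le\ve$ and $\|u_0-h_+\|\le\ve$ satisfy $u^i_2\ge c_0\varrho$.

Let $b$ be a small multiple of $\exp(\mu e_1)-1$, with $\mu$ large. Then $c\varrho\le b\le\varrho$, and $\Delta_pb>0$ on $\partial\mcO$. Hence $\Delta_pb+\Lambda b>0$ on $\bO$ for large $\Lambda$. Let $\psi=a(t)b$, where $a'=-\Lambda a^{p-1}$ and $a(0)=1$. There is $c_1>0$ such that, for small $\ve$,
\[
  \partial_t\psi-\Delta_p(\psi+w^i)\le-2c_1\quad\text{on }[0,2]\times\bO .
\]

By \eqref{eqn:kick} we have $\|G(\cdot,u_t)\|\le C\ve$. So \eqref{eqn:comp} gives $\|(\psi_1-z^i_1)_+\|\le C\ve$. By Corollary \ref{cor:lip} this function has a bounded Lipschitz constant. It follows that $z^i_1\ge\psi_1-c_1$ if $\ve$ is small.

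On $[1,2]$ we have $|G(\cdot,u)|\le C\ve\le c_1$ by Lemma \ref{lem:sup}. Therefore $\psi_t-c_1(2-t)$ is a subsolution there, and $z^i_2\ge a(2)b$. Since $|w^i_2|\le\ve\varrho$, the claim follows.

\emph{Step 2.} Choose $h\in\mcH$ with $\|h-h_+\|\le\ve/2$, and let $M$ be large. We prescribe the increments of $W$, up to an error $1$ in the $C^2$-norm, on three consecutive time intervals.
\begin{itemize}
\item On $[0,1]$ they stay near $0$. By Lemma \ref{lem:sup}, all solutions satisfy $\|u_1\|\le C$.
\item On the next interval, of length $\tau=M^{-p}$, they stay near $s\mapsto sMh/\tau$. By \eqref{eqn:kick} with $x'=0$, we get $\|u_{1+\tau}-Mh\|\le C$, with $C$ independent of $M$.
\item On the last interval, of length $2M^{2-p}$, they stay near $0$.
\end{itemize}
This event has positive probability by the support theorem and independence. For large $M$, Step 1 applies on the last interval after the scaling \eqref{eqn:scaling}. At its endpoint $T$ we obtain $u^i_T\ge c_0M\varrho\ge M_0\varrho$.
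\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scalar}]
Testing the equation for a difference of solutions with its positive part shows that $\vp$ preserves the pointwise order. For $t\ge1$ define
\[
  \overline\vp(t)=\sup_{l\in\mathbb N}\vp(t)l,\qquad\underline\vp(t)=\inf_{l\in\mathbb N}\vp(t)(-l),
\]
where $\pm l$ are constant functions. By \eqref{eqn:basic} and monotone convergence these are limits in $H$. They lie within distance $R_0$ of $\vp(t)0$, so they are integrable. Since bounded functions are dense in $H$,
\[
  \underline\vp(t)\le\vp(t)x\le\overline\vp(t)\qquad\text{for all }x\in H .
\]

(i) With these bounds we can argue as in \cite{CCLR07}. The functions $\overline\vp(t,\theta_{-t}\om)$ decrease in $t$ and the functions $\underline\vp(t,\theta_{-t}\om)$ increase. They converge in $H$ to limits $\underline a(\om)\le\overline a(\om)$, which enclose $\mcA(\om)$. By continuity, $\vp(s,\om)\overline a(\om)=\overline a(\theta_s\om)$, and likewise for $\underline a$. Both limits are independent of $(W_t)_{t\ge0}$, so their laws are invariant.

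If the invariant measure is unique, then $\E\int(\overline a-\underline a)=0$, and $\mcA$ is a point. Conversely, if $\mcA=\{a\}$, then $\vp(t)x$ converges in law to $a$ for every $x$. This implies uniqueness.

(ii) For $t\ge1$ the function $F_t(x)=\E\int_\mcO\vp(t)x$ is increasing in $x$. Its oscillation on $H$ is
\[
  o(t)=\E\|\overline\vp(t)-\underline\vp(t)\|_{L^1}\le|\mcO|^{1/2}R_0 .
\]
Take $T$ and $\Omega_\pm$ from Lemma \ref{lem:pos}, and let $\kappa=\min\PP[\Omega_\pm]$. Since $F_{t+T}(x)=\E F_t(\vp(T)x)$, we have
\[
  \kappa F_t(0)+(1-\kappa)\inf F_t\le F_{t+T}(x)\le\kappa F_t(0)+(1-\kappa)\sup F_t .
\]
Hence $o(t+T)\le(1-\kappa)o(t)$. Finally,
\[
  \E\diam\vp(t)H\le\E\|\overline\vp(t)-\underline\vp(t)\|\le\big(o(t)\,\E\|\overline\vp(t)-\underline\vp(t)\|_\infty\big)^{1/2}.
\]
The last expectation is bounded uniformly in $t\ge1$, by Lemma \ref{lem:sup} on $[t-1,t]$.
\end{proof}

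\begin{proof}[Proof of Theorem \ref{thm:strong}]
We first take $\sigma=1$ and $L\le1$.

\emph{Step 1: choice of an event.} Let $K_1=K(1,1)$ be the constant of Corollary \ref{cor:lip}. Take $T$ and $\Omega_+$ from Lemma \ref{lem:pos}, with $L_0=1$ and $M_0=K_1+2$. Put $w=W_{T+\cdot}-W_T$. On $\Omega_+\cap\{\|w\|_1<1\}$, all solutions are uniformly Lipschitz in space on $[T,T+1]$. There they solve \eqref{eqn:scalar} with data of a fixed size $R'$.

Choose a path with irregular components and norm less than $1$ in the support of the law of $w$. Apply Theorem \ref{thm:smoothing} to it, with $R'$ and $\ve=1/300$. Let $\Omega_1$ be the part of $\Omega_+\cap\{\|w\|_1<1\}$ on which $w$ is within the resulting distance $\delta$ of this path. Then $\PP[\Omega_1]>0$, and $\Omega_1$ does not depend on $G$.

\emph{Step 2: strict contraction on $\Omega_1$.} We shift time so that $[T,T+1]$ becomes $[0,1]$. Let $u=z+w$ and $\tilde u$ be two solutions with $u_0\ne\tilde u_0$, and put $v=(\tilde u-u)/\|\tilde u_0-u_0\|$. By construction,
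\begin{equation}\label{eqn:drop}
  z^i_0-z^i_1\ge(K_1+2)\varrho-(K_1+1)\varrho=\varrho .
\end{equation}
Let $\mcE=\sum_i\int_0^1\!\int\bar A^i\nabla v^i\cdot\nabla v^i$. Equation \eqref{eqn:diff} gives
\begin{equation}\label{eqn:en}
  \|v_1\|^2+2\mcE\le e^{2L}.
\end{equation}
We show that $\|v_1\|$ is also bounded away from $1$ when $\beta=\sqrt\mcE+L$ is small.

Test \eqref{eqn:diff} with $\zeta v^i$, where $\zeta$ is Lipschitz and independent of time. This shows that $t\mapsto\int\zeta|v^i_t|^2$ oscillates by at most $C\|\zeta\|_{W^{1,\infty}}\beta$ on $[0,1]$. For the time dependent choice $\zeta=z^i_t$, the derivative has the additional term
\[
  \big\langle\partial_tz^i,|v^i|^2\big\rangle=-2\int v^i\,\Phi_0(\nabla u^i)\cdot\nabla v^i+\int G^i(\cdot,u)|v^i|^2 .
\]
The product rule applies because $z$ and $v$ are bounded in $W^{1,\infty}$, vanish on $\partial\mcO$, and have time derivatives in $L^2(0,1;H^{-1})$. The additional term contributes at most $C\beta$, since $\bar A^i\ge c|\nabla u^i|^{p-2}$ and $|G(\cdot,u)|\le CL$. With \eqref{eqn:drop} we obtain, for all $t\in[0,1]$,
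\[
  \int\varrho|v^i_t|^2\le\int(z^i_0-z^i_1)|v^i_t|^2\le\int z^i_0|v^i_0|^2-\int z^i_1|v^i_1|^2+C\beta\le C\beta .
\]

Now write $v=v^\sharp+v^\flat$ as in Theorem \ref{thm:smoothing}. Here $\mcN\le3$ and $\|v_t\|\le e$. By Hardy's inequality $\|h/\varrho\|\le C\|\nabla h\|$ for $h\in H^1_0$,
\[
  \|v_1\|^2\le e^2\int_0^1\|v\|^2dt\le e^2\int_0^1\big(\|\varrho v\|\,\|v^\sharp/\varrho\|+\|v\|\,\|v^\flat\|\big)dt\le C\sqrt\beta+\tfrac14 .
\]
So there is $\beta_0>0$ such that $\|v_1\|^2\le1/2$ if $\beta\le\beta_0$. If $\beta>\beta_0$ and $L\le\beta_0/2$, then \eqref{eqn:en} gives $\|v_1\|^2\le e^{2L}-\beta_0^2/2$.

Before time $T$, differences grow by at most $e^{LT}$. We conclude that there is $\kappa>0$ with $\Lip\vp(T+1)\le1-\kappa$ on $\Omega_1$, for all sufficiently small $L$.

\emph{Step 3: iteration and scaling.} There is $L_*>0$ such that, for $L\le L_*$,
\[
  \E\Lip\vp(T+1)\le(1-\kappa)\PP[\Omega_1]+e^{L_*(T+1)}\big(1-\PP[\Omega_1]\big)<1 .
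\]
Independence of increments and \eqref{eqn:basic} give $\E\Lip\vp(t)\le Ce^{-\gamma t}$.

For general $\sigma\ge1$ we use \eqref{eqn:scaling} with $M=\sigma^{2/p}$. The rescaled path $(\sigma W)^M$ has the law of $W$, the constant $L$ becomes $\sigma^{-(2-4/p)}L$, and time is multiplied by $\sigma^{2-4/p}$. Lipschitz constants are unchanged. This proves the estimate with $c_*=1/L_*$. Exponential collapse follows from $\E\diam\vp(t)H\le R_0\,\E\Lip\vp(t-1)$.
\end{proof}

\appendix
\section{Regular approximations}\label{app}

For $w\in\mcW_T$, $u_0\in L^2$ and $f\in L^2(0,T;L^2)$, the theory of monotone operators (cf.\ \cite{PR07}) gives a unique solution
\[
  z\in C([0,T];L^2)\cap L^p(0,T;W^{1,p}_0)
\]
of \eqref{eqn:scalar}. The same holds for \eqref{eqn:path}.

In a regular problem we require that $0<\nu\le1$ and $u_0\in C_c^\infty(\mcO)$. We also require that $w\in\mcW_T$ and $f$ are smooth on $[0,T]\times\bO$ and vanish for $t$ near $0$. The equation
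\[
  \partial_tu=\dv\Phi_\nu(\nabla u)+f+\partial_tw,\qquad u|_{\partial\mcO}=0,
\]
is then a non-degenerate quasilinear parabolic equation whose data satisfy the compatibility conditions of all orders. By the classical theory \cite[Chapters IV--VI]{LSU68}, it has a unique solution in $C^\infty([0,T]\times\bO)$.

Suppose that $(u_0,f)$ depends affinely on a parameter $\tau$. The Schauder estimates and the implicit function theorem show that $u$ is $C^1$ in $\tau$ with values in the parabolic H\"older space $C^{1+\alpha/2,2+\alpha}$, $0<\alpha<1$. The derivative $\partial_\tau u$ solves the linearized equation with smooth coefficients and compatible data, so it is smooth as well.

Any $(w,u_0,f)$ is the limit in $\mcW_T\times L^2\times L^2(0,T;L^2)$ of regular data $(w^l,u_0^l,f^l)$. For $w$, one mollifies, subtracts a smooth extension of the resulting boundary values, and cuts off near $t=0$. For $u_0$ and $f$, one truncates, extends and mollifies. Bounds in $L^\infty$ or $W^{1,\infty}$ are preserved up to a factor $C_\mcO$, where a Lipschitz $u_0$ is assumed to vanish on $\partial\mcO$.

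Let $\nu_l\to0$ and let $u^l=z^l+w^l$ be the corresponding solutions. The energy inequality bounds $\nabla u^l$ in $L^p((0,T)\times\mcO)$. By monotonicity of $\Phi_{\nu_l}$,
\begin{align*}
  \frac12\frac d{dt}\|z^l-z\|^2\le{}&\int\big(\Phi_0(\nabla u)-\Phi_{\nu_l}(\nabla u)\big)\cdot\nabla(u^l-u)+\|f^l-f\|\,\|z^l-z\|\\
  &+\int\big(\Phi_{\nu_l}(\nabla u^l)-\Phi_0(\nabla u)\big)\cdot\nabla(w^l-w).
\end{align*}
Since $\Phi_{\nu_l}(\nabla u)\to\Phi_0(\nabla u)$ in $L^{p/(p-1)}$ and $\nabla w^l\to\nabla w$ uniformly, both integrals tend to zero in $L^1(0,T)$. Gronwall's inequality gives $u^l\to u$ in $C([0,T];L^2)$.

\end{document}
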